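# Orthogonal Range Maxima in Optimal Space and Sublogarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to store $N$ points in the plane, each with a priority, so that the point of highest priority in an axis-parallel rectangle can be found quickly. Farzan, Munro and Raman obtained $O(\lg N\lg\lg N)$ query time in $O(N)$ words. Nekrich lowered the time to $O(\lg^\epsilon N)$, with a constant in the space bound that depends on $\epsilon$. We show that, for every integer $1\le k\le\lg\lg N$, a structure of $(k+1+o(1))N\lg N$ bits answers queries in $(\lg N)^{1/(2k)}(\lg\lg N)^{O(1)}$ time. For $k=1$ the space is the information-theoretic minimum up to lower-order terms, and the time is about $\sqrt{\lg N}$. The best previous time in this space was $\omega(\lg^2N)$. The main ingredient is a ball-inheritance structure whose query time is roughly the square root of that of the standard structure of the same size.

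## 1 Introduction

In the *range maximum* problem we preprocess a set of planar points with priorities. A query is an axis-parallel rectangle, and its answer is the point of largest priority in the rectangle, together with that priority. Our concern is how fast such queries can be answered within a given small multiple of the input size.

As in [9, 11], the input is in rank space. With $[N]=\{0,\dots,N-1\}$, the points are $(i,\upsilon(i))$ and their priorities are $\pi(i)$, where $\upsilon$ and $\pi$ are permutations of $[N]$. The model is the word RAM with $\Theta(\lg N)$-bit words, and $\lg$ is the binary logarithm. Queries on single columns recover both permutations, so any solution needs $2\lg N!=2N\lg N-O(N)$ bits. The notation $\tilde O$ hides a factor $(\lg\lg N)^c$ for an absolute constant $c$.

Table 1 summarizes earlier work. Chazelle's linear-space bound [9] was improved by Farzan, Munro and Raman [11], and then by Nekrich [22], whose $O(\lg^\epsilon N)$ is the best linear-space query time we know of.

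Nekrich's structure rests on the *ball-inheritance* structure of [8, 9], which stores the point set several times over. With $k$ copies, and thus at least $kN\lg N$ bits before priorities and search structures are counted, it takes about $(\lg N)^{1/k}$ time to retrieve one point. In asymptotically minimal space, the best bound we know for range maxima is $\omega(\lg^2N)$, due to Navarro, Nekrich and Russo [21]. Even for range reporting, the best bound we know in minimal space is $O(\lg N/\lg\lg N)$ per point [6].

| Source | Size in bits, including priorities | Query time |
|---|---|---|
| Chan et al. [8] | $O(N\lg^{1+\epsilon}N)$ | $O(\lg\lg N)$ |
| Nekrich [22] | $O(N\lg N\lg\lg N)$ | $O(\lg\lg N)$ |
| Chazelle [9] | $O(\epsilon^{-1}N\lg N)$ | $O(\lg^{1+\epsilon}N)$ |
| Farzan et al. [11] | $O(N\lg N)$ | $O(\lg N\lg\lg N)$ |
| Nekrich [22] | $O_\epsilon(N\lg N)$ | $O(\lg^\epsilon N)$ |
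| Navarro et al. [21] | $(2+1/t)N\lg N$ | $O(t\lg^2N)$ |
| **New** | $(2+o(1))N\lg N$ | $\tilde O(\sqrt{\lg N})$ |
| **New** | $(k+1+o(1))N\lg N$ | $\tilde O((\lg N)^{1/(2k)})$ |

*Table 1. Space and time for two-dimensional range maxima.*

Our result for $k=1$ improves the main theorem of [11] in both space and time. For each fixed $k$, it answers a whole range maximum query in about the square root of the time that the earlier $k$-copy structure needs for one point. Taking $k=\Theta(\lg\lg N/\lg\lg\lg N)$ gives $(\lg\lg N)^{O(1)}$ time in $o(N\lg\lg N)$ words.

The gain over [22] lies in the time achievable for a given space budget. If the constant in "$O(N)$ words" is ignored, we recover the bound $O(\lg^\epsilon N)$ and do not go below it. We prove that reaching $(\lg N)^{o(1)}$ time in $O(N)$ words is equivalent to doing so for ball inheritance. To our knowledge that problem remains open (see [15, 18, 24]).

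The solution has two parts.

* **A representation of the points.** In the standard structure, one copy of the points serves jumps of one length in the range tree. We use the same copy to simulate many shorter jumps as well, by inverting permutations that can be computed from it. A single inversion of this kind is the known way to support select on a string [2, 14, 16], and uses the cycle shortcuts of [17, 20]. The new step is to let many such inversions share each copy, which halves the number of copies needed.
* **A succinct index for 4-sided queries**, of $o(N)$ words. The grid recursion comes from [1, 11], and the idea of rebuilding parts of a 2-sided structure by range reporting comes from [11]. Planar separators were used for succinct indices in [5, 11]. Naming points by their positions inside rectangles follows [22].

Section 2 fixes notation and lists the results we use. Section 3 proves the main theorem. Section 4 gives a consequence for range reporting and the equivalence with ball inheritance.

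## 2 Preliminaries

Let $L=\lceil\lg N\rceil$ and $\mu=\lceil\lg L\rceil$, and let $\lambda$ be the power of two in $[\mu^2,2\mu^2)$. We assume that $N$ exceeds a suitable constant. All query algorithms are deterministic and their bounds are worst-case. We do not optimize preprocessing time.

View $x(p)$ as an $L$-bit string, and let $x_\ell(p)$ be its first $\ell$ bits. For $0\le\ell\le L$, *level $\ell$* is the list of all points sorted by $(x_\ell(p),y(p))$. Let $\mathrm{pos}_\ell(p)$ be the position of $p$ in this list, counting from 0. Thus $\mathrm{pos}_0=y$ and $\mathrm{pos}_L=x$. The points sharing a value of $x_\ell$ form a *node* of level $\ell$. The definition gives two properties.

* **(P1)** The set of positions of a node equals its set of $x$-coordinates. In particular, $x_\ell(p)$ consists of the first $\ell$ bits of $\mathrm{pos}_\ell(p)$.
* **(P2)** For $\ell<\ell'$, level $\ell'$ is sorted by $(x_{\ell'}(p),\mathrm{pos}_\ell(p))$.

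The *ball-inheritance* query $\mathrm{point}(\ell,i)$ returns both coordinates of the point at position $i$ of level $\ell$.

We may assume $N=2^L$. Otherwise, add dummy points $(i,i)$ of priority $-i$ for $N\le i<2^L$. The dummy $(i,i)$ has position $i$ on every level. The only components whose size we count exactly are arrays of priorities or of bits of $x$-coordinates, indexed by position. Their dummy entries can be computed and need not be stored. All other space bounds change by a constant factor.

**Lemma 1.** *The following structures exist.*

* (a) *[10] A string of $m$ bits can be stored in $O(m)$ bits so that the ones in any prefix can be counted in $O(1)$ time.*
* (b) *[25] A set of $m\ge1$ keys of $O(L)$ bits, each with $O(L)$ bits of satellite data, can be stored in $O(mL)$ bits with predecessor search in $O(\mu)$ time.*
* (c) *[3] For a set of $N$ keys of $O(L)$ bits, a monotone minimal perfect hash function of $O(N\mu)$ bits returns the rank of any member of the set in $O(1)$ time.*
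* (d) *[13] For an array of length $m$, an encoding of $O(m)$ bits returns the position of a maximum of any subarray in $O(1)$ time, without access to the array.*

**Lemma 2.** *For $m\ge2$, each of the following can be done in $O(m\lg m)$ bits.*

* (a) *[26] Range maximum queries on a matrix with $m$ entries from $[O(m)]$, in $O(1)$ time.*
* (b) *[7] Point location in a subdivision of an $O(m)\times O(m)$ grid into $m$ rectangles, in $O(1+\lg\lg m)$ time.*

Both are linear-space results, applied here with words of $\Theta(\lg m)$ bits.

**Lemma 3 ([19]).** *Every planar graph on $n$ vertices has a set of $O(n/\lambda)$ vertices whose removal leaves components of at most $\lambda^2$ vertices each.*

## 3 The data structure

This section proves the following.

**Theorem 1.** *For every integer $1\le k\le\mu$, a set of $N$ points in rank space and their priorities can be stored in*
$$(k+1)N\lg N+O(N\lg N/\lg\lg N)$$
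*bits so that range maximum queries take $\tilde O((\lg N)^{1/(2k)})$ time. The hidden constants do not depend on $k$.*

The structure consists of the array $\pi$ and the two components below.

**Theorem 2.** *For $1\le k\le\mu$, ball inheritance can be solved in $kNL+O(NL/\mu)$ bits and $\tilde O(L^{1/(2k)})$ time.*

**Theorem 3.** *Suppose that $\mathrm{point}(\ell,i)$ and the priority of the returned point can be obtained in time $\tau\ge1$. Then an index of $O(NL/\mu)$ bits answers range maximum queries in $\tilde O(\tau)$ time.*

Sections 3.1–3.3 prove Theorem 2. We first show how to move a position between two levels. We then handle the levels divisible by $d=\lambda\mu$, and finally the others, on which we can afford only $o(1)$ bits per point. Sections 3.4–3.6 prove Theorem 3.

### 3.1 Links between levels

Fix levels $\ell<\ell'$, and put $e=\ell'-\ell$ and $m=\min\{2^{e+2\mu},N\}$. Cut level $\ell$ into *chunks* of $m$ consecutive positions. The *offset* of $p$ is $\mathrm{pos}_\ell(p)\bmod m$. Its *rank* is the number of points of its chunk that precede it on level $\ell'$. For a chunk $C$, let $\rho_C$ be the permutation of $[m]$ that takes offsets to ranks.

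**Lemma 4.** *With $O(N/L)$ bits, the chunk and the rank of $p$ can be computed from $\mathrm{pos}_{\ell'}(p)$ in $O(\mu)$ time.*

*Proof.* If $m\ge2^{L-\ell}$, each chunk is a union of nodes. By (P1) it occupies the same positions on both levels, so division by $m$ gives the answer.

Otherwise $m=2^{e+2\mu}$ and each chunk lies inside a node. By (P2), the points of a chunk that share $x_{\ell'}$ form a run of consecutive positions on level $\ell'$, and they have consecutive ranks. There are at most $2^eN/m\le N/L^2$ runs. Store the first position of each run using Lemma 1(b), together with its chunk and its rank. ∎

Call bits $\ell+1,\dots,\ell'$ of $x(p)$ the *digit* of $p$ for this pair of levels.

**Lemma 5.** *Suppose the digit of $p$ can be read in $O(1)$ time given $\mathrm{pos}_\ell(p)$. For any integer $T\ge1$, a structure of $O(N\mu+Ne/T)$ further bits maps $\mathrm{pos}_\ell(p)$ to $\mathrm{pos}_{\ell'}(p)$ in $O(1)$ time, and back in $O(T+\mu)$ time.*

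*Proof.* By (P1), the position $\mathrm{pos}_\ell(p)$ and the digit determine $x_{\ell'}(p)$. Apply Lemma 1(c) to the keys $(x_{\ell'}(p),\mathrm{pos}_\ell(p))$. By (P2), this computes $\mathrm{pos}_{\ell'}(p)$. Apply the lemma again with the chunk number prepended to each key. The result modulo $m$ is the rank of $p$, so $\rho_C$ can be evaluated in $O(1)$ time.

For the reverse map, Lemma 4 leaves only the task of inverting $\rho_C$. On each cycle of length $c>T$, mark $\lceil c/T\rceil\le2c/T$ elements, with gaps of at most $T$. Store with each mark the offset of the preceding mark on its cycle. These pointers are located through a bit string of the marks and Lemma 1(a). They take $O(N+N(e+2\mu)/T)$ bits in all.

To find $\rho_C^{-1}(r)$, iterate $\rho_C$ from $r$ until we return to $r$ or stand on a mark, possibly $r$ itself. In the second case, jump to the preceding mark and iterate until the next element is $r$. This takes $O(T)$ evaluations. ∎

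We call this structure a *link* with parameter $T$. A link does not store the digits, so many links can read them from one array.

### 3.2 The levels divisible by $d$

**Lemma 6.** *With $kNL+O(NL/\mu)$ bits, $\mathrm{point}(\ell,\cdot)$ takes $O(k\lambda L^{1/(2k)})$ time whenever $d$ divides $\ell$ or $\ell=L$.*

*Proof.* Let $t=\lceil L^{1/(2k)}\rceil$ and $s_j=dt^j$. Then $s_{2k}>L$. For each $i=1,\dots,k$ we build *copy $i$* as follows.

Cut the interval of levels $[0,L]$ at the multiples of $s_{2i-1}$ into *stripes*; the last stripe may be shorter than the others. For each stripe $[\ell,\ell'']$ store:

1. the array of digits for the pair $(\ell,\ell'')$, indexed by $\mathrm{pos}_\ell$;
2. a *full link* between $\ell$ and $\ell''$, with $T=\lambda$;
3. for every multiple $\ell'$ of $s_{2i-2}$ with $\ell<\ell'<\ell''$, a *partial link* between $\ell$ and $\ell'$, with $T=t\lambda$.

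The digits needed by the partial links are prefixes of those in the array, so Lemma 5 applies.

*Space.* The arrays of one copy hold exactly $L$ bits per point. The links of a copy contribute three terms.

* There are $O(L/d)$ links, so their $O(N\mu)$ terms sum to $O(NL/\lambda)$.
* The heights $e$ of the full links sum to $L$, so their $O(Ne/T)$ terms sum to $O(NL/\lambda)$.
* There are at most $L/s_{2i-2}$ partial links. Each has $e/T\le s_{2i-1}/(t\lambda)=s_{2i-2}/\lambda$, which again gives $O(NL/\lambda)$ in total.

The $k$ copies therefore take $kNL+O(kNL/\lambda)=kNL+O(NL/\mu)$ bits.

*Query.* Copy $k$ has at most $t$ stripes. Its full links convert between $\mathrm{pos}_0=y$ and $\mathrm{pos}_L=x$, in either direction, in $O(t\lambda)$ time. This settles the case $\ell=L$, and for $\ell<L$ it suffices to reach level 0.

We do so in $k$ rounds. Round $i$ starts at a level divisible by $s_{2i-2}$ and moves towards level 0 in copy $i$. At most one partial link leads to a multiple of $s_{2i-1}$. Fewer than $t$ full links then lead to a multiple of $s_{2i}$. Each of these two phases costs $O(t\lambda)$. Since $s_{2k}>L$, round $k$ ends at level 0. ∎

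### 3.3 The remaining levels

The hash functions of Lemma 5 are too large to keep on every level. For the remaining levels we compute ranks only approximately, and invert the resulting many-to-one function. We use Hellman's chains [17] in the variant of Oechslin [23]. General inversion theorems appear in [4, 12]; the case needed here has a short direct proof.

**Lemma 7.** *Let $0<\ell'-\ell<d$. With $O(N/\mu)$ bits, a query $\mathrm{point}(\ell',\cdot)$ reduces to $\tilde O(1)$ queries $\mathrm{point}(\ell,\cdot)$ and $\tilde O(1)$ further time.*

*Proof.* Use the chunks of Section 3.1 and store the structure of Lemma 4. Here $\lg m=O(d)$ and $L^2\le m=N^{o(1)}$. Let $b$ be the power of two in $[\mu^2d,2\mu^2d)$. For a chunk $C$ define
$$f:[m]\to[m/b],\qquad f(a)=\lfloor\rho_C(a)/b\rfloor .$$
Each preimage $f^{-1}(w)$, called a *block*, has exactly $b$ elements.

*Evaluating $f$.* Within a chunk, the values of $x_{\ell'}$ differ only in their last $\lg m$ bits. Indeed, either the chunk lies in one node of level $\ell$, or its $x$-coordinates form an aligned interval of length $m$. By (P2), ranks therefore follow the order of the *short keys* $(x_{\ell'}\bmod m,\ \text{offset})$, which have $O(d)$ bits. Store the least short key of every block, using $O(Nd/b)=O(N/\mu^2)$ bits. Then $f(a)$ is found by one call to $\mathrm{point}(\ell,\cdot)$ and a binary search of $O(d)$ steps.

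*Chains.* Put $J=16b\mu$ and $\sigma=m/(2b^2)$, which is a positive integer. Choose independent uniformly random functions $g_{j,i}:[m/b]\to[m]$ for $1\le j\le J$ and $1\le i\le b$. All chunks share these functions, and storing them explicitly takes $N^{o(1)}$ bits.

Each chunk has $J$ tables. For table $j$ and each start $w_0\in[\sigma]$, form the chain
$$a_i=g_{j,i}(w_{i-1}),\qquad w_i=f(a_i)\qquad(1\le i\le b).$$
The chain is *kept* if no other chain of this table has the same end $w_b$. The table lists the pairs $(w_b,w_0)$ of its kept chains in sorted order. Allowing $\sigma$ entries per table, all tables together take
$$O((N/m)J\sigma d)=O(N\mu d/b)=O(N/\mu)$$
bits. An offset is *covered* if it occurs as some $a_i$ on a kept chain.

*Coverage.* Fix a chunk, an offset $a$ and a table $j$. Let $E_{c,i}$ be the event that chain $c$ has $a_i=a$ and is kept. The first condition has probability $1/m$.

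Condition on the entire course of chain $c$. Any other chain that has not yet merged with $c$ evaluates the next function at a different argument, where its value is still uniform. It therefore merges with $c$ at that step with probability $b/m$. So $c$ is discarded with probability at most $\sigma\cdot b\cdot b/m=1/2$, and $\Pr[E_{c,i}]\ge1/(2m)$.

For $c\ne c'$, the events $E_{c,i}$ and $E_{c',i}$ are disjoint, because the two chains would have the same end. For $i<i'$ and any $c,c'$, we have $\Pr[E_{c,i}\cap E_{c',i'}]\le1/m^2$, because $g_{j,i'}$ is independent of the earlier functions. By the Bonferroni inequality, table $j$ covers $a$ with probability at least
$$\frac{\sigma b}{2m}-\frac{(\sigma b)^2}{2m^2}=\frac1{4b}-\frac1{8b^2}\ge\frac1{8b}.$$
The tables are independent, so $a$ is uncovered with probability at most $\exp(-2\mu)\le L^{-2}$.

Call a block *bad* if it contains an uncovered offset. Over all chunks, the expected number of points in bad blocks is at most $Nb/L^2$. Fix functions $g_{j,i}$ that meet this bound. Store the coordinates of these points using Lemma 1(b), keyed by $\mathrm{pos}_{\ell'}$. This takes $O(Nb/L)=O(N/\mu)$ bits.

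*Query.* If the requested point is not stored explicitly, obtain its chunk and its rank $r$ from Lemma 4, and let $w=\lfloor r/b\rfloor$. For every pair $(j,i)$, set $w_i=w$, continue the recurrence to $w_b$, and search for $w_b$ in table $j$. If it is present, regenerate the stored chain from its start and collect the offsets $a$ on it with $f(a)=w$.

Every offset in the block is covered, so it is collected for some $(j,i)$. Sort the $b$ points of the block by short key, and return the one with index $r\bmod b$. The query evaluates $f$ at most $O(Jb^2)=\tilde O(1)$ times. ∎

Apply Lemma 7 to every level $\ell'$ not handled by Lemma 6, with $\ell=d\lfloor\ell'/d\rfloor$. This adds $O(NL/\mu)$ bits and multiplies the query time by $\tilde O(1)$. Theorem 2 follows.

### 3.4 An index for range reporting

From now on we assume the hypothesis of Theorem 3.

**Lemma 8.** *With $O(NL/\mu)$ bits, the $\mathit{occ}$ points in a rectangle can be reported in $O((1+\mathit{occ})\mu\tau)$ time.*

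*Proof.* We use a sampled version of the reduction in [8]. On each level $\ell$, store the key $(x_\ell,y)$ and the position of every $L^2$-th point using Lemma 1(b). Predecessor search followed by binary search then finds, in $O(\mu\tau)$ time, the interval of positions of a given node whose points lie in a given $y$-range.

Also cut each level into groups of $\mu$ positions. Using Lemma 1(d), encode range maxima over the largest $x$-coordinates of the groups, and range minima over the smallest. Each level takes $O(N/\mu)$ bits.

Let the query have $x$-range $[a,a']$. If $a=a'$, test $\mathrm{point}(L,a)$. Otherwise let $\ell$ be the first bit in which $a$ and $a'$ differ. The two nodes of level $\ell$ containing $a$ and $a'$ cover $[a,a']$. In the first node we must report the points with $x\ge a$ in an interval of positions; the second node is symmetric.

Scan the at most two partial groups at the ends of the interval. Among the whole groups, scan the one with the largest $x$-coordinate. If it contributes a point, recurse on the groups to its left and to its right. Otherwise stop. This scans $O(1+\mathit{occ})$ groups. ∎

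### 3.5 The recursion and its space usage

We regard rectangles as sets of grid cells $[x_1,x_2)\times[y_1,y_2)$. Let $h_0=L-\lg\lambda$ and $h_{j+1}=\lceil h_j/2\rceil$, and put $n_j=\lambda2^{h_j}$.

A *box* of depth $j$ is a rectangle containing exactly $n_j$ points, and the whole grid is the box of depth 0. If $h_j=1$, the box is a leaf. Otherwise it is cut at coordinates of its points into $\gamma=n_j/n_{j+1}$ vertical slabs, and separately into $\gamma$ horizontal slabs, each containing $n_{j+1}$ points. These $2\gamma$ slabs are its children. Together they divide the box into $\gamma^2\le n_j/\lambda$ *squares*.

Leaves store nothing. An internal box with $n$ points will store $O(\beta(n))$ bits, where
$$\beta(n)=(n/\lambda)(\lg n+\mu).$$
Records of the same depth are given the same length, so their addresses can be computed.

The leaves have depth $j^*=\lceil\lg h_0\rceil\le\mu$. The boxes of depth $j$ contain $2^jN$ points in total. For $j<j^*$ we have $2^j\le L$ and $2^jh_j=2^j\lceil h_0/2^j\rceil\le2L$. The total space is therefore
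$$O\Big(\sum_{j<j^*}\frac{2^jN}{\lambda}(h_j+\mu)\Big)=O\Big(\frac{NL\mu}{\lambda}\Big)=O(NL/\mu).\tag{1}$$

Small boxes cannot afford full coordinates, so they refer to points by short names.

**Lemma 9.** *Within the budget of $O(\beta(n))$ bits, an internal box with $n$ points can support the following.*

* (a) *Each of its points has a name of $O(\lg n+\mu)$ bits, which a query that has descended to the box can decode in $\tilde O(\tau)$ time.*
* (b) *For a fixed set $M$ of $O(n/\lambda)$ of its points, we can rank any coordinate among those of $M$, and select a point of $M$ by its rank on either axis, in $\tilde O(\tau)$ time.*

*Proof.* (a) Call a box *large* if $n\ge L^3$. The root is large. The $x$-range of a box is a union of at most $2L$ disjoint node ranges, so its points form at most $2L$ intervals of positions on various levels. A large box stores these intervals and the prefix sums of their lengths, in $O(L^2)=O(\beta(n))$ bits. The name of a point is its index in the concatenation of the intervals. Decoding takes a binary search and one call to $\mathrm{point}$.

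Any other box uses the names of its nearest large ancestor. Since $n_{j+1}\ge\sqrt{n_j}$, that ancestor has fewer than $L^6$ points, and its names have $O(\mu)$ bits.

(b) For each axis, store the names of $M$ in sorted order. If $|M|\ge L$, also store the coordinate and rank of every $L$-th of these points using Lemma 1(b), in $O(|M|)$ bits. Ranking a coordinate takes a predecessor search and a binary search that decodes $O(\mu)$ names. ∎

Each internal box stores three things.

1. The points defining its slab boundaries, using Lemma 9(b).
2. The name of the highest-priority point of each square, and Lemma 2(a) on the matrix of their relative priority ranks. Empty squares are ranked lowest.
3. For each of its four corners, the structure of Lemma 10 below. It answers *2-sided* queries, meaning those that contain that corner.

All three fit in $O(\beta(n))$ bits.

**Query algorithm.** We descend from the root, keeping the coordinates of the current box $B$ and of the current query $Q\subseteq B$. A side of $Q$ is *free* if it does not lie on the corresponding side of $B$. We apply the first of these rules that fits.

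* (a) If $B$ is a leaf, report the at most $2\lambda$ points of $Q$ by Lemma 8.
* (b) If $Q$ is 2-sided, use Lemma 10.
* (c) If $Q$ lies within one slab, recurse in that slab.
* (d) Otherwise, for each free vertical side, cut off the part of $Q$ in the outermost vertical slab that $Q$ meets on that side. Do the same to the remainder for each free horizontal side. Recurse on each nonempty piece in its slab. What is left is a rectangle of whole squares, possibly empty, and is answered from the matrix.

The answer is the highest-priority point found.

We now count the calls. Rule (c) creates no free side. In rule (d), $Q$ meets at least two slabs in each direction. Hence the piece cut off for a side of $Q$ reaches the opposite side of its slab, and it has at most three free sides.

Suppose also that some side $s$ of $Q$ is not free. The pieces cut off for the two sides adjacent to $s$ still reach $s$, so they are 2-sided in their slabs. At most one piece then leads to further recursion.

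The calls therefore form one path that branches once into at most four paths, and each call on these paths makes at most two additional terminal calls. There are $O(\mu)$ calls, each taking $\tilde O(\tau)$ time.

### 3.6 An index for 2-sided queries

**Lemma 10.** *For an internal box $B$ with $n$ points and a fixed corner of $B$, a structure of $O(\beta(n))$ bits answers the queries containing that corner in $\tilde O(\tau)$ time.*

*Proof.* By reflection, take the lower-left corner. A query is then a cell $q\in B$, and it asks for the highest-priority point $p\in B$ with $p\le q$ in both coordinates. Let $Z(p)$ be the set of cells whose answer is $p$. If $q\in Z(p)$, the whole rectangle spanned by $p$ and $q$ lies in $Z(p)$. So a nonempty $Z(p)$ is connected and contains $p$.

**Tiles.** Process the points in order of decreasing priority, maintaining the union $U$ of their upper-right quadrants. When $p$ is processed, $Z(p)$ is its quadrant minus $U$. If this set is nonempty, vertical cuts divide it into at most $1+c_p$ rectangles, where $c_p$ is the number of minimal points of $U$ in the quadrant of $p$. These $c_p$ points then cease to be minimal.

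At the end, the cells with no answer form at most $1+c$ rectangles, where $c$ is the number of remaining minimal points. Since $c+\sum_pc_p\le n$, there are at most $2n+1$ rectangles in all.

Cut each rectangle vertically at every input point inside it. This partitions $B$ into at most $3n+1$ *tiles*. The answer is constant on each tile, and each tile contains at most one input point. Every side of a tile lies on the boundary of $B$ or at a coordinate of a point of $B$.

**Regions.** Join two tiles if they share a boundary segment of positive length. This graph is planar. By Lemma 3, removing a set $S$ of $O(n/\lambda)$ tiles leaves components of at most $\lambda^2$ tiles each.

Extend the vertical sides of the tiles of $S$ until they meet another tile of $S$ or the boundary of $B$. This divides the rest of $B$ into $O(|S|+1)=O(n/\lambda)$ rectangles, which we call *regions*. A region is connected and avoids $S$, so it lies within one component. Each component is thus a disjoint union of regions, and there are $O(n/\lambda)$ components.

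Call $p$ *foreign* to a component $C$ if $Z(p)$ meets $C$ but $p$ lies outside $C$. A component has at most $\lambda^2$ foreign points, since each tile has at most one answer.

The total number of such pairs $(C,p)$ is $O(n/\lambda)$. To see this, walk inside $Z(p)$ from $C$ to $p$. The first tile outside $C$ belongs to $S$, is adjacent to $C$, and has answer $p$. Distinct pairs $(C,p)$ therefore give distinct adjacencies between a component and a tile of $S$. After each component is contracted, these adjacencies are edges of a simple planar graph on $O(n/\lambda)$ vertices.

**Preprocessing.** We store the following.

1. Lemma 9(b) for the $O(n/\lambda)$ points that supply the side coordinates of the regions and of the tiles of $S$.
2. Lemma 2(b) for the subdivision of $B$ into regions and tiles of $S$, with coordinates replaced by their ranks among the points in item 1.
3. For each tile of $S$, the name of its answer, if any. For each region, its component and the ranks of its sides.
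4. For each component, the names of its foreign points, and a list of those of its regions that contain an input point.

Items 3 and 4, including pointers to the lists, consist of $O(n/\lambda)$ fields of $O(\lg n+\mu)$ bits. The total is $O(\beta(n))$ bits.

**Query algorithm.** Rank the coordinates of $q$ using item 1, and locate $q$ using item 2. If $q$ lies in a tile of $S$, return the stored answer.

Otherwise let $C$ be the component containing $q$. The answer, if there is one, lies in $C$ or is foreign to $C$. Decode the foreign points, and report the points of the listed regions by Lemma 8. Since $C$ contains at most $\lambda^2$ input points, this takes at most $\lambda^2$ reporting queries with total output at most $\lambda^2$. Among the points found that satisfy $p\le q$, return the one of highest priority. The time is $\tilde O(\tau)$. ∎

### 3.7 Putting things together

By Lemma 8 and equation (1), the index occupies $O(NL/\mu)$ bits. Sections 3.5 and 3.6 show that a query takes $\tilde O(\tau)$ time. This proves Theorem 3.

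Now store $\pi$ as an array indexed by $x$-coordinate, and store the points using Theorem 2. The hypothesis of Theorem 3 then holds with $\tau=\tilde O(L^{1/(2k)})$.

The array $\pi$ and the $k$ copies of the digits are stored only for the $N$ original points. They take $(k+1)N\lceil\lg N\rceil=(k+1)N\lg N+O(N\mu)$ bits. Everything else takes $O(NL/\mu)$ bits. This completes the proof of Theorem 1.

## 4 Range reporting and ball inheritance

### 4.1 Succinct range reporting

Without priorities the array $\pi$ is not needed.

**Corollary 1.** *For $1\le k\le\mu$, a set of $N$ points in rank space can be stored in $kN\lg N+O(N\lg N/\lg\lg N)$ bits so that range reporting takes $\tilde O((1+\mathit{occ})(\lg N)^{1/(2k)})$ time. The extreme point of a rectangle in any of the four axis directions can be found in $\tilde O((\lg N)^{1/(2k)})$ time.*

*Proof.* For reporting, combine Theorem 2 with Lemma 8. For extreme points, apply Theorem 3 with priorities $\pm x$ and $\pm y$, which are computed from the coordinates. ∎

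For $k=1$ the space is again minimal up to lower-order terms. The time per point falls from the $O(\lg N/\lg\lg N)$ of [6] to $\tilde O(\sqrt{\lg N})$.

### 4.2 Ball inheritance from range maxima

Theorem 3 reduces range maxima to ball inheritance. There is also a reduction in the other direction.

**Lemma 11.** *If range maxima on $N=2^L$ points can be solved in $W$ bits and time $\tau'\ge1$, then ball inheritance can be solved in $W+O(NL)$ bits and $O(\mu\tau')$ time.*

*Proof.* Give the points a uniformly random permutation as priorities, and build the range maximum structure. On each level, encode the sequence of priorities by Lemma 1(d).

Cut each node of level $\ell$ into groups of $\min\{2^{L-\ell},2^\mu\}$ consecutive positions. Each group is exactly the set of points in some rectangle. The $x$-range of this rectangle follows from (P1). Its $y$-range is $[N]$ if the group is a whole node, and is stored explicitly otherwise. The encodings and the $y$-ranges take $O(N)$ bits per level.

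To answer $\mathrm{point}(\ell,i)$, maintain an interval of positions containing $i$, together with a rectangle that contains exactly the points of this interval. Start with the group of $i$. In each round, the encoding gives the position $i^*$ of the highest-priority point, and a range maximum query gives its coordinates. If $i^*=i$, stop. Otherwise cut the interval at $i^*$, and the rectangle at that point's $y$-coordinate, keeping the side that contains $i$.

Given the earlier rounds, $i^*$ is uniform in the current interval. So each round, with probability at least $1/2$, ends the search or shrinks the interval to at most $3/4$ of its length. By a Chernoff bound there is a constant $c$ such that more than $c\mu$ rounds are needed with probability at most $1/L$.

Hence some choice of priorities leaves only $O(N)$ of the $N(L+1)$ queries needing more than $c\mu$ rounds. Fix this choice, and store the answers to those queries using Lemma 1(b), in $O(NL)$ bits. ∎

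Together with Theorem 3, this gives the following.

**Corollary 2.** *Range maxima can be solved in $O(N)$ words and $(\lg N)^{o(1)}$ time if and only if ball inheritance can. The same holds for $(\lg\lg N)^{O(1)}$ time.*

## 5 Conclusions

Two-dimensional range maxima can be answered in about $\sqrt{\lg N}$ time within the minimum possible space, up to lower-order terms. With $k$ copies of the points, the exponent falls to $1/(2k)$. Beyond the priorities and a ball-inheritance structure, the problem needs only $o(N)$ words.

The power of $\lg\lg N$ in our bounds is large, mostly because of Lemma 7, and we have not tried to reduce it. We do not know whether the exponent $1/2$ is optimal in minimal space, or whether $(\lg N)^{o(1)}$ time is possible in $O(N)$ words.
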